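\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\newcommand{\m}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\tr}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for constrained curvature flows]{Constrained non homogeneous curvature flows of convex hypersurfaces: sharp conditions for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex Euclidean hypersurfaces moving by an increasing function of the principal curvatures, with a nonlocal term that fixes the volume, the area or any other quermassintegral. For speeds $\phi(H)$ we determine exactly when every solution stays convex and tends to a round sphere: $\phi$ must be unbounded above and, except in the case of curves, $\alpha\phi(\alpha)$ must be convex. We also prove exponential convergence for every inverse concave speed which becomes infinite with the largest curvature, with no homogeneity, pinching or monotone isoperimetric ratio. The growth condition is necessary for powers, other than the first, of a homogeneous curvature function of degree one.
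\end{abstract}
\maketitle
\noindent {\bf MSC 2020 subject classification} 53E10, 35K55, 35B40 \bigskip

\section{Introduction}
Let $\m$ be a closed connected manifold of dimension $n\geq1$, and let $F_0:\m\to\R^{n+1}$ be a smooth embedding whose image $\m_0$ is strictly convex, that is, has positive principal curvatures. We study the families of hypersurfaces $\m_t=F(\m,t)$, bounding regions $\Omega_t$, which solve
\begin{equation}\label{fl}
\left\{
\begin{array}{l}
\partial_t F(x,t)=[-\Phi(\lambda(x,t))+h(t)]\,\nu(x,t) \medskip\\
F(x,0)=F_0(x),
\end{array}
\right.
\end{equation}
where:
\begin{itemize}
\item $\nu$ is the outer unit normal and $\lambda=(\lambda_1,\dots,\lambda_n)$ are the principal curvatures. We write $\sigma_k$ for their elementary symmetric polynomials, so that $\sigma_0=1$ and $\sigma_1=H$ is the mean curvature.
\item $\Phi$ is a smooth symmetric real function on $\Gamma_+=(0,\infty)^n$, of any sign, with $\partial\Phi/\partial\lambda_i>0$ for all $i$.
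\item For a fixed $m\in\{0,\dots,n\}$, the nonlocal term is
\begin{equation}\label{defh}
h(t)=\frac{\int_{\m_t}\Phi\,\sigma_m\,d\mu}{\int_{\m_t}\sigma_m\,d\mu}.
\end{equation}
\end{itemize}
This choice keeps constant the quermassintegral $Q_m(\Omega_t)$, where $Q_0(\Omega)=|\Omega|$ and $Q_m(\Omega)=\frac1m\int_{\partial\Omega}\sigma_{m-1}\,d\mu$ for $m\geq1$. Thus $m=0$ gives the volume preserving flow and $m=1$ the area preserving one.

We say that the flow \eqref{fl} is {\em rounding} if, for every strictly convex $\m_0$, it has a unique smooth solution for $t\in[0,\infty)$, which is strictly convex and converges exponentially fast, in every $C^l$ norm, to a round sphere with the same value of $Q_m$ as $\m_0$.

In what follows $\phi:(0,\infty)\to\R$ is a smooth function with $\phi'>0$. Two conditions on $\phi$ will play a role: \medskip
\begin{trivlist}
\item $(A)$ $\ \displaystyle\lim_{\alpha\to\infty}\phi(\alpha)=+\infty$; \medskip
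\item $(B)$ $\ \alpha\phi''(\alpha)+2\phi'(\alpha)\geq0$ for all $\alpha>0$. \medskip
\end{trivlist}
Our first result is the following classification.

\begin{theorem}\label{thA}
Let $\Phi=\phi(H)$ and let $m\in\{0,\dots,n\}$.
\begin{enumerate}
\item If $n=1$, the flow \eqref{fl} is rounding if and only if $(A)$ holds.
\item If $n\geq2$, it is rounding if and only if $(A)$ and $(B)$ hold. The same is true for $\Phi=\phi(\sigma_k^{1/k})$ with $1\leq k\leq n-1$.
\end{enumerate}
When these conditions fail, there is a strictly convex initial datum whose evolution, in finite time, either becomes nonconvex or has unbounded curvature.
\end{theorem}

The starting point for this theorem is the work of Bertini and Sinestrari \cite{BS}. They proved smooth convergence for $\Phi=\phi(H)$ and $m\in\{0,1\}$, assuming $(A)$, $(B)$ and also
$$\lim_{\alpha\to0}\phi=\lim_{\alpha\to0}\alpha\phi'=\lim_{\alpha\to0}\frac{\alpha^2\phi'}{\phi}=0,\qquad \lim_{\alpha\to\infty}\frac{\alpha^2\phi'}{\phi}=\infty.$$
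We find that none of these four limits has to be assumed, and that the two remaining hypotheses are optimal for $n\geq 2$. For instance, $\log H$ and $H-1/H$ give rounding flows, $\arctan H$ and $-1/H$ never do, and $2H+\sin H$ does so only for curves.

For $n\geq2$, the sufficiency part is a special case of a result on speeds which depend on the curvatures in an arbitrary, non homogeneous, way.

\begin{theorem}\label{thB}
Let $n\geq1$ and $m\in\{0,\dots,n\}$. Suppose that
\begin{trivlist}
\item $i)$ $\Phi$ is inverse concave, in the sense that $\Psi(r):=-\Phi(r_1^{-1},\dots,r_n^{-1})$ is concave on $\Gamma_+$; \smallskip
\item $ii)$ $\Phi(\alpha,s,\dots,s)\to+\infty$ as $\alpha\to\infty$, for every $s>0$. \smallskip
\end{trivlist}
Then the flow \eqref{fl} is rounding.
\end{theorem}

These hypotheses hold for every convex $\Phi$, for $\log\sigma_k$, and for the positive powers of $\sigma_k$ and of $\sum_i\lambda_i^2$. They are stable under sums, so that speeds like $H+\sigma_n$ are included. Our third result shows that $ii)$ is sharp for a large class of speeds.

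\begin{theorem}\label{thC}
Let $n\geq2$ and $m\in\{0,\dots,n\}$. Let $f>0$ be smooth, symmetric and homogeneous of degree one on $\Gamma_+$, with $\partial f/\partial\lambda_i>0$, and suppose that $f_*(r):=f(r_1^{-1},\dots,r_n^{-1})^{-1}$ is concave. Let $\phi$ satisfy $(A)$, $(B)$ and not be affine; for example, $\phi(\alpha)=\alpha^\beta$ with $0<\beta\neq1$. Then the flow with $\Phi=\phi(f)$ is rounding if and only if $f(\alpha,1,\dots,1)\to\infty$ as $\alpha\to\infty$. Otherwise, the curvature of some strictly convex solution blows up in finite time.
\end{theorem}

In particular, the flow by $(\sigma_k/\sigma_l)^\beta$, with $1\leq l<k\leq n$ and $\beta>0$, can develop singularities unless the speed has degree one, which is the case treated by McCoy \cite{Mc1}. Our results leave open whether $(B)$ is needed for functions of the Gauss curvature, that is for $k=n\geq2$. In that case we only show that $(A)$ is necessary and that $(A)$ and $(B)$ together are sufficient.

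The study of constrained flows of convex sets goes back to Gage \cite{Ga} and Huisken \cite{Hu}. Huisken's method, based on curvature pinching, was extended by McCoy \cite{Mc1,Mc2} to all quermassintegrals and to many speeds of degree one. For higher degree, it requires an initial datum which is sufficiently pinched, see \cite{CS,Guo,Mc2}. A second method relies on the monotonicity of an isoperimetric ratio \cite{An,Si,BS}. It was carried furthest by Andrews and Wei \cite{AW1}, whose results are the closest to Theorem \ref{thB}. They treat all positive powers of $\sigma_k$, with a constraint involving $Q_0$ and $Q_k$. They also consider functions of $\sigma_k$ under structural assumptions near zero and infinity and, by a reflection argument, volume preserving flows built on uniformly monotone functions of the curvatures. Length preserving flows of curves with non homogeneous speed are studied in \cite{GP}, and related results in hyperbolic space are in \cite{AW2,WYZ}. For contracting flows with homogeneous speed, loss of convexity and of smoothness were analysed by Andrews, McCoy and Zheng \cite{AMZ}. The dichotomy of Theorem \ref{thC} is the counterpart of the one they found, and their examples are the model for ours.

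Our proof starts from the reflection principle of Chow and Gulliver \cite{CG}, which was applied to constrained flows in \cite{Mc2,AW1,AW2}. We observe that it bounds the inner radius from below whichever quermassintegral is preserved. We then prove uniform convexity by an estimate, related to those of Chow and Tsai for expanding flows \cite{CT1,CT2}, in which $h(t)$ does not appear. This estimate comes before any bound on the speed, and it makes assumptions at zero curvature unnecessary. Finally, concavity of $\Psi$ turns out to supply all that is needed for Tso's upper bound on the speed \cite{T}.

Section \ref{Prel} contains the notation and the evolution equations. The a priori estimates and the long time existence are proved in Section \ref{Bounds}, and the convergence in Section \ref{Conv}. Section \ref{Nec} is devoted to the counterexamples.

\section{Preliminaries}\label{Prel}
\subsection*{Notation}
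We write $(\cdot,\cdot)$ for the Euclidean product, and $g$, $\nabla$, $dz$ for the metric, the connection and the measure of the unit sphere $\Sn$. Given a smooth function $u$ on $\Sn$, we set
$$r[u]:=\nabla^2u+ug,$$
which vanishes if $u$ is the restriction of a linear function. We recall from \cite{Sc} that $u$ is the support function $u(z)=\max_{x\in\Omega}(x,z)$ of a compact convex set $\Omega$ if and only if $r[u]\geq0$. If $r[u]>0$, then $\partial\Omega$ is smooth and strictly convex, and the eigenvalues of $r[u]$ are its principal radii $1/\lambda_i$.

The function $\Psi(r)=-\Phi(r_1^{-1},\dots,r_n^{-1})$ is also regarded as a function of positive definite matrices. As such it is smooth, its derivative $\dot\Psi^{ij}$ is positive definite, and it is concave if $i)$ holds, see \cite[Section 2]{AMZ}. For $\rho>0$ we set
$$\Phi_\rho:=\Phi(\rho^{-1},\dots,\rho^{-1}),$$
which decreases with $\rho$.

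If $u$ is the smooth support function of a body with nonempty interior, we denote by $S[u]$ the probability measure on $\Sn$ proportional to $\sigma_{n-m}(r[u])\,dz$. It is a normalized area measure of the body, so it depends weakly continuously on $u$ with respect to uniform convergence \cite[Section 4.2]{Sc}. The first variation of $Q_m$ is
$$\frac{d}{ds}Q_m=\int_{\Sn}\partial_su\;\sigma_{n-m}(r[u])\,dz,$$
and \eqref{defh} reads $h=\int\Phi\,dS[u]$.

\begin{lem}\label{rolle}
Let $u_0,u_1$ be the support functions of two smooth strictly convex bodies with the same $Q_m$. Then, for some $s\in(0,1)$,
$$\int_{\Sn}(u_1-u_0)\,dS[(1-s)u_0+su_1]=0.$$
In particular, $u_1-u_0$ vanishes at some point.
\end{lem}
\begin{proof}
Apply Rolle's theorem to $Q_m$ along the family $(1-s)u_0+su_1$.
\end{proof}

\subsection*{Short time existence and evolution equations}
We use the standard local theory in the following form.

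\begin{theorem}\label{ste}
Let $\Phi$ be smooth and symmetric, with positive partial derivatives, on an open symmetric set $\Gamma\subset\R^n$. Let $\m_0$ be a smooth closed hypersurface with curvatures in $\Gamma$ and $\int_{\m_0}\sigma_m\,d\mu>0$. Then \eqref{fl} has a unique smooth solution on some interval $[0,t_1]$. Data close to $\m_0$ in $C^\infty$ give solutions on $[0,t_1]$ which are close to this one in $C^2$.
\end{theorem}

Indeed, for normal graphs over $\m_0$ the flow is a scalar equation. After an integration by parts in the variation of $h$, its linearization at a smooth function is a linear parabolic operator plus a nonlocal term of order zero. Hence the inverse function theorem applies in parabolic H\"older spaces; compare \cite{Hu,Mc1,Ha}.

From now on $[0,T)$ is the maximal interval on which the solution is smooth and strictly convex. On this interval, \eqref{fl} is equivalent to the equation
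\begin{equation}\label{sf}
\partial_tu=\Psi(r[u])+h(t)
\end{equation}
for the support function $u(\cdot,t)$ of $\Omega_t$. We write $r=r[u]$, $u_i=\nabla_iu$, $u_{ij}=\nabla_i\nabla_ju$ and
$$L:=\dot\Psi^{ij}\nabla_i\nabla_j,\qquad \tr:=\dot\Psi^{ij}g_{ij}>0 .$$

\begin{prop}
Along \eqref{sf} we have
\begin{align}
(\partial_t-L-\tr)\,u&=h-\Phi-\dot\Psi^{ij}r_{ij},\label{eu}\\
(\partial_t-L-\tr)\,\Phi&=-\tr h,\label{ephi}\\
(\partial_t-L)\,\tfrac12|\nabla u|^2&=\dot\Psi^{ij}(u_iu_j-u_{ik}u_{jk}),\label{egrad}\\
(\partial_t-L)\,u_{ij}&=\ddot\Psi(\nabla_ir,\nabla_jr)-\tr u_{ij}+2(Lu)g_{ij}.\label{ehess}
\end{align}
\end{prop}
\begin{proof}
Equation \eqref{eu} follows from $\dot\Psi^{ij}r_{ij}=Lu+\tr u$, and \eqref{ephi} from $\partial_t\Phi=-\dot\Psi^{ij}r[h-\Phi]_{ij}$. Since $\nabla r$ is totally symmetric, we have $\partial_tu_k=\dot\Psi^{ij}\nabla_jr_{ik}=Lu_k+\dot\Psi^{kj}u_j$, which gives \eqref{egrad}. Finally, commuting derivatives on $\Sn$,
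$$\partial_tu_{ij}=\nabla_i\nabla_j\Psi=\ddot\Psi(\nabla_ir,\nabla_jr)+Lr_{ij}+\dot\Psi^{kl}r_{kl}\,g_{ij}-\tr r_{ij},$$
and \eqref{ehess} is obtained by substituting $r_{ij}=u_{ij}+ug_{ij}$.
\end{proof}

\section{Curvature bounds and long time existence}\label{Bounds}

\subsection*{Bounds on the inner and outer radius}
This subsection requires no assumption on $\Phi$ besides monotonicity. We place the origin inside $\Omega_0$ and set $u_0=u(\cdot,0)$, $R=\max u_0$. Let $\delta\in(0,R]$ be the smallest principal radius of $\m_0$. Then $\ell:=u_0-\delta$ is the support function of a convex set contained in the ball $B(0,R)$.

For $e,z\in\Sn$, let $z^e=z-2(z,e)e$ be the reflection of $z$, and define
$$\omega_e(t):=\sup_{(z,e)>0}\frac{u(z,t)-u(z^e,t)}{2(z,e)}.$$
This is finite because $|z-z^e|=2(z,e)$. The monotonicity in the next lemma is the reflection principle of \cite{CG}.

\begin{lem}\label{refl}
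The function $\omega_e$ is nonincreasing, and $\omega_e(t)\leq\ell(e)$ on $[0,T)$.
\end{lem}
\begin{proof}
For any $\omega\in\R$, the function $\tilde u(z,t)=u(z^e,t)+2\omega(z,e)$ solves \eqref{sf} with the same $h(t)$. Hence $\zeta=u-\tilde u$ satisfies the linear parabolic equation
\begin{equation}\label{lin}
\partial_t\zeta=a^{ij}(\nabla_i\nabla_j\zeta+\zeta g_{ij}),\qquad a^{ij}=\int_0^1\dot\Psi^{ij}\big(r[su+(1-s)\tilde u]\big)\,ds,
\end{equation}
and it vanishes on the boundary of the hemisphere $\{(z,e)>0\}$. By the maximum principle, the inequality $\zeta\leq0$ on the hemisphere is preserved, so $\omega_e$ is nonincreasing. At $t=0$, the sublinearity of support functions gives
$$u_0(z)-u_0(z^e)=\ell(z)-\ell(z^e)\leq2(z,e)\,\ell(e)\qquad\text{if }(z,e)>0.\qedhere$$
\end{proof}

\begin{prop}\label{radii}
For all $t\in[0,T)$ we have $|\nabla u|\leq R$ and $\Omega_t\subset B(0,3R)$. Moreover, $\Omega_t$ contains a ball of radius $\rho:=\delta^2/(32R)$.
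\end{prop}
\begin{proof}
Any two distinct points of $\Sn$ are exchanged by a reflection, so Lemma \ref{refl} implies $|u(z,t)-u(z',t)|\leq R|z-z'|$. By Lemma \ref{rolle} there is $z_0$ with $u(z_0,t)=u_0(z_0)$. The first two assertions follow.

Let $x\in\m_t$ be the point with normal $z_0$. The function $e\mapsto(x,e)-\ell(e)$ is $4R$-Lipschitz and equals $\delta$ at $z_0$. Therefore it is at least $\delta/2$ whenever $|e-z_0|\leq\eta:=\delta/(8R)$. We claim that $x-se\in\Omega_t$ for such $e$ and for $0\leq s\leq\delta$, that is, $(x-se,z)\leq u(z,t)$ for all $z$. This is clear if $(z,e)\geq0$. If $(z,e)<0$, we apply Lemma \ref{refl} at the point $z^e$ and use $u(z^e,t)\geq(x,z^e)$ to find
\begin{align*}
u(z,t)&\geq(x,z^e)-2|(z,e)|\,\ell(e)=(x,z)+2|(z,e)|\,\big[(x,e)-\ell(e)\big]\\
&\geq(x,z)+\delta|(z,e)|\geq(x-se,z).
\end{align*}
The points $x-se$ fill a truncated cone, which contains the ball with centre $x-\frac\delta2z_0$ and radius $\delta\eta/4=\rho$.
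\end{proof}

\subsection*{Uniform convexity}
Equations \eqref{egrad} and \eqref{ehess} do not contain $h$. This allows us to bound the radii of curvature knowing only the gradient estimate.

\begin{prop}\label{conv}
Suppose that $i)$ holds or that $n=1$. Then there is $R_1$, depending only on $\m_0$, such that $r\leq R_1g$ on $[0,T)$.
\end{prop}
\begin{proof}
As $u\leq3R$, it is enough to bound $\nabla^2u$ from above. Assume $i)$, and consider on the unit tangent bundle of $\Sn$ the function
$$Z(z,\xi,t)=u_{ij}\xi^i\xi^j+\frac{|\nabla u|^2}{2R}.$$
Suppose that $Z(\cdot,\cdot,t)$ has a maximum larger than $5R/2$ at $(z,\xi)$, so that $u_{ij}\xi^i\xi^j>2R$ there. We extend $\xi$ by parallel transport along the geodesics from $z$. We also choose an orthonormal basis at $z$ which diagonalizes $r$, and hence $\nabla^2u$ and $\dot\Psi$. By \eqref{egrad}, \eqref{ehess} and the concavity of $\Psi$,
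$$\partial_tZ\leq-\tr u_{ij}\xi^i\xi^j+\sum_i\dot\Psi^{ii}\Big(2u_{ii}-\frac{u_{ii}^2}{R}+\frac{u_i^2}{R}\Big)\leq\tr\,(2R-u_{ij}\xi^i\xi^j)<0.$$
Thus $Z\leq\max\{\max Z|_{t=0},5R/2\}$.

If $n=1$, we follow \cite{CT1}. Let $\theta$ be the angle on $\mathbb S^1$, so that $r=u_{\theta\theta}+u$, and let $Z=u_\theta^2+u_{\theta\theta}^2$. We have $Z_\theta=2u_{\theta\theta}r_\theta$ and $\partial_tu_\theta=\Psi'r_\theta$. At a spatial maximum with $Z>R^2$ we have $u_{\theta\theta}\neq0$, hence $r_\theta=0$ and
$$\partial_tZ=2\Psi'u_{\theta\theta}r_{\theta\theta}=\Psi'Z_{\theta\theta}\leq0.$$
Thus $Z\leq\max\{\max Z|_{t=0},R^2\}$.
\end{proof}

Adding a constant to $\Phi$ does not change the flow. In the rest of this section we may therefore assume that $\Phi_{R_1}=1$, so that
\begin{equation}\label{norm}
\Phi\geq1,\qquad h\geq1\qquad\text{along the flow.}
\end{equation}

\subsection*{Upper bound on the velocity}
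We use the test function of Tso \cite{T}, localized in time as in \cite{An,BS}.

\begin{prop}\label{tso}
If $i)$ holds, then $\Phi$ is uniformly bounded on $[0,T)$.
\end{prop}
\begin{proof}
Set $\eps=\rho/8$. Given $\tb\in[0,T)$, choose $q$ with $B(q,8\eps)\subset\Omega_{\tb}$, and let $\tilde u=u-(q,z)$, which also solves \eqref{sf}. At a spatial minimum of $\tilde u$ we have $r\geq\tilde ug$. In particular $8\eps\leq R_1$, so $\Phi_\eps\geq1$. As long as $\min\tilde u\geq\eps$, we also get $\partial_t\tilde u\geq-\Phi_\eps$ at the minimum. Hence, with $\tau=4\eps/\Phi_\eps$,
$$2\eps\leq\chi:=\tilde u-2\eps\leq6R\qquad\text{for }t\in[\tb,\tb+\tau]\cap[0,T).$$

By concavity, $\Psi(\eps g)\leq\Psi(r)+\dot\Psi^{ij}(\eps g_{ij}-r_{ij})$, which means that
$$\eps\tr\geq\Phi+\dot\Psi^{ij}r_{ij}-\Phi_\eps .$$
Together with \eqref{eu} and \eqref{norm}, this gives
$$(\partial_t-L-\tr)\chi=h-\Phi-\dot\Psi^{ij}r_{ij}+2\eps\tr\geq\Phi-2\Phi_\eps.$$
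On the other hand, $(\partial_t-L-\tr)\Phi\leq0$ by \eqref{ephi}. At a spatial maximum of $W=\Phi/\chi$ we thus have
$$\partial_tW\leq\frac{(\partial_t-L-\tr)\Phi-W(\partial_t-L-\tr)\chi}{\chi}\leq-W^2+\frac{\Phi_\eps}{\eps}W .$$
Comparison with the associated ODE shows that $W\leq\Phi_\eps/\eps+1/(t-\tb)$, and also that $W\leq\max\{\max W(\cdot,\tb),\Phi_\eps/\eps\}$. We conclude by using the first bound with $\tb=t-\tau$ when $t\geq\tau$, and the second one with $\tb=0$ when $t<\tau$.
\end{proof}

For curves no concavity is needed. Tso's argument does not apply in this generality. We show instead that a very large speed would spread over almost a half circle of normal directions. For $m=1$ we use an energy of the type introduced in \cite{GH}, and for $m=0$ we double the space variable, in the spirit of \cite{AC}.

\begin{prop}\label{curves}
If $n=1$, then $\Phi$ is uniformly bounded on $[0,T)$.
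\end{prop}
\begin{proof}
We write $v(\theta,t)=\phi(1/r)$ for the speed. By \eqref{ephi},
\begin{equation}\label{ev}
\partial_tv=a\,(v_{\theta\theta}+v-h),\qquad a=\Psi'(r)>0.
\end{equation}
If $v$ is unbounded, there are times $t_i$ such that
$$M_i:=\max v(\cdot,t_i)=\max_{\mathbb S^1\times[0,t_i]}v\longrightarrow\infty.$$
We claim that there are angles $\theta_i$ with
\begin{equation}\label{spread}
\min_{|\theta-\theta_i|\leq\beta}v(\theta,t_i)\longrightarrow\infty\qquad\text{for every }\beta<\pi/2.
\end{equation}
Granting this, $r(\cdot,t_i)$ tends to zero uniformly on these intervals. Propositions \ref{radii} and \ref{conv} then yield
$$2\rho\leq u(\theta_i+\tfrac\pi2,t_i)+u(\theta_i-\tfrac\pi2,t_i)=\int_{-\pi/2}^{\pi/2}r(\theta_i+s,t_i)\cos s\,ds\leq o(1)+R_1(\pi-2\beta),$$
which is false for $\beta$ close to $\pi/2$. It remains to prove \eqref{spread}.

{\em Case $m=1$.} Here $h$ is the mean of $v$ over $\mathbb S^1$, and \eqref{ev} gives
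$$\frac{d}{dt}\int\big[v_\theta^2-(v-h)^2\big]\,d\theta=-2\int\frac{(\partial_tv)^2}{a}\,d\theta\leq0.$$
The integral on the left controls the $H^1$ norm of the Fourier modes of $v$ of order at least two. Hence, for suitable $N_i\geq0$ and $\theta_i$,
$$v(\theta,t_i)=h(t_i)+N_i\cos(\theta-\theta_i)+O(1)$$
uniformly in $\theta$ and $i$. It follows that $h(t_i)+N_i\to\infty$. Since $h>0$, we obtain \eqref{spread}.

{\em Case $m=0$.} Now $h=\int vr\,d\theta/\int r\,d\theta$, and the length $\int r\,d\theta$ is at least $2\pi\rho$. Separating the regions where $r\geq\eps$ and $r<\eps$, we find $h\leq\phi(1/\eps)+\eps M_i/\rho$ on $[0,t_i]$, for every $\eps\in(0,R_1)$. Therefore
$$b_i:=\max\Big\{\max v(\cdot,0),\ \max_{[0,t_i]}h\Big\}=o(M_i).$$
Set $N_i=M_i+b_i$. We can choose $\gamma_i\to0$ such that $|\arcsin x-\arcsin x'|<\gamma_i$ for all $x,x'\in[-1,1]$ with $|x-x'|\leq2b_i/N_i$. On $\R\times[0,t_i]$ we define the smooth periodic functions
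$$y=\arcsin\frac{v}{N_i},\qquad\tilde y=\arcsin\frac{v-b_i}{N_i},$$
and we consider
$$Z(\theta,\tilde\theta,t)=y(\theta,t)-\tilde y(\tilde\theta,t)-|\theta-\tilde\theta|-\gamma_i.$$
This function is negative if $t=0$, if $\theta=\tilde\theta$, and if $|\theta-\tilde\theta|\geq\pi$. Suppose that it vanishes for a first time, at $(\theta,\tilde\theta,t)$. Then $\partial_tZ\geq0$ there. Moreover $|y_\theta|=1$ and $y_{\theta\theta}\leq0$ at $\theta$, while $|\tilde y_\theta|=1$ and $\tilde y_{\theta\theta}\geq0$ at $\tilde\theta$. Consequently
\begin{align*}
v_{\theta\theta}+v&=N_i\,y_{\theta\theta}\cos y\leq0<h&&\text{at }\theta,\\
v_{\theta\theta}+v&=b_i+N_i\,\tilde y_{\theta\theta}\cos\tilde y\geq h&&\text{at }\tilde\theta.
\end{align*}
By \eqref{ev} we get $\partial_tZ<0$, a contradiction. So $Z<0$ up to time $t_i$. If $\theta_i$ is a maximum point of $v(\cdot,t_i)$, we deduce that for $|\theta-\theta_i|\leq\beta$
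$$\tilde y(\theta,t_i)\geq\arcsin(M_i/N_i)-\gamma_i-\beta=\tfrac\pi2-\beta-o(1).$$
Since $v\geq N_i\sin\tilde y$, this proves \eqref{spread}.
\end{proof}

\begin{theorem}\label{ge}
Suppose that $i)$ holds or that $n=1$. If the principal curvatures are bounded above on $[0,T)$, then $T=\infty$, and all derivatives of $u$ and $h$ are bounded uniformly in time. This is always the case if $ii)$ holds.
\end{theorem}
\begin{proof}
The curvatures are at least $1/R_1$ by Proposition \ref{conv}, and $\Phi$ is bounded by Propositions \ref{tso} and \ref{curves}. Since $\Phi\geq\Phi(\max_i\lambda_i,R_1^{-1},\dots,R_1^{-1})$, condition $ii)$ bounds the curvatures from above.

Once such a bound is known, the radii lie in a compact subset of $\Gamma_+$. Thus $h$, $\partial_tu$ and the $C^2$ norm of $u$ are bounded, and \eqref{sf} is uniformly parabolic. We claim that $r$ is uniformly H\"older continuous in space and time. If $n=1$, this follows from the Krylov--Safonov estimate applied to \eqref{ev}. Under $i)$, on any time interval starting at $\tb$ and of length at most one, we set $I(t)=\int_{\tb}^th$. Then $w=u-I$ solves
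$$\partial_tw=\Psi\big(\nabla^2w+(w+I(t))g\big).$$
This equation is uniformly parabolic, concave in $\nabla^2w$ and uniformly Lipschitz in $t$. The claim then follows from Krylov's interior H\"older estimate for second derivatives \cite[Section 5.5]{Kr}.

The term $h$ disappears when \eqref{sf} is differentiated in space, so Schauder estimates bound all spatial derivatives of $u$. The time derivatives of $u$ and $h$ are bounded inductively using \eqref{sf} and $h=\int\Phi\,dS[u]$. If $T$ were finite, the solution would have a smooth strictly convex limit at $T$, and Theorem \ref{ste} would extend it further.
\end{proof}

\section{Convergence to a sphere}\label{Conv}
In this section we assume $ii)$, together with either $i)$ or $n=1$, so that the bounds of Theorem \ref{ge} hold on $[0,\infty)$.

\subsection*{Identification of the limit}
As in \cite{AW1,AW2}, we combine reflection with the strong maximum principle.

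\begin{prop}\label{limit}
As $t\to\infty$, $u(\cdot,t)$ converges smoothly to the support function of a ball.
\end{prop}
\begin{proof}
For every $e$, the function $\omega_e(t)$ is monotone and bounded, so it has a limit $\omega_e^\infty$. Let $t_i\to\infty$. Along a subsequence, $u(z,t_i+t)$ converges smoothly on $\Sn\times[0,1]$ to a strictly convex solution $\hat u$ of \eqref{sf}. Since $\omega_e$ is continuous under $C^1$ convergence, its value for $\hat u$ is $\omega_e^\infty$ at all times. The function
$$\zeta(z,t)=\hat u(z,t)-\hat u(z^e,t)-2\omega_e^\infty(z,e)$$
is therefore nonpositive on the hemisphere $\{(z,e)>0\}$, and it solves an equation of the form \eqref{lin}. If $\zeta(\cdot,0)\not\equiv0$, the strong maximum principle and Hopf's lemma give $\zeta(z,1)\leq-c\,(z,e)$ on the hemisphere, for some $c>0$. This contradicts the definition of $\omega_e$ at $t=1$. Hence
$$\hat u(z,0)-\hat u(z^e,0)=2\omega_e^\infty(z,e)\qquad\text{for all }z,e\in\Sn.$$
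Multiplying by $(z,e)$ and integrating in $z$, we find
$$\omega_e^\infty=(q,e),\qquad\text{where }q=\frac{n+1}{|\Sn|}\int_{\Sn}\hat u(z,0)\,z\,dz.$$
Thus $\hat u(z,0)-(q,z)$ is invariant under all reflections, and so it is constant. The limit is a ball, whose centre is determined by the numbers $\omega_e^\infty$ and whose radius is determined by $Q_m(\Omega_0)$. In particular, it does not depend on the subsequence.
\end{proof}

\subsection*{Exponential convergence}
\begin{prop}\label{expo}
The convergence in Proposition \ref{limit} is exponentially fast in every $C^l$ norm.
\end{prop}
\begin{proof}
Write $u=\bar u(t)+(q(t),z)+w$, where $w$ is orthogonal in $L^2(\Sn)$ to the constant and the linear functions. Then $w\to0$ smoothly, and $\bar u$ tends to a positive limit. Since $r=\bar ug+r[w]$, for large $t$ we have
$$\Psi(r)=\Psi(\bar ug)+a(t)(\Delta w+nw)+O(\|w\|_{C^2}^2),$$
with $a(t)\geq a_0>0$. We have $\int|\nabla w|^2\geq2(n+1)\int w^2$. By interpolation with the bounds on the higher derivatives, we also have $\|w\|_{C^2}\leq C\|w\|_{L^2}^{3/4}$. Multiplying \eqref{sf} by $w$ and integrating, we obtain
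$$\frac{d}{dt}\|w\|_{L^2}^2\leq-2(n+2)a_0\|w\|_{L^2}^2+C\|w\|_{L^2}^{5/2}.$$
Hence $\|w\|_{C^2}$ decays exponentially. So does $|\partial_tu|\leq\max\Phi-\min\Phi$. The assertion follows by integrating in time and interpolating once more.
\end{proof}

In the parametrization \eqref{fl}, the Gauss map moves along a vector field on $\Sn$ which is linear in $\nabla\Phi$, and so decays exponentially with all its derivatives. The embeddings $F(\cdot,t)$ therefore converge as well. This proves Theorem \ref{thB}, and the sufficiency of $(A)$ for curves.

Now let $\Phi=\phi(f)$, with $f$ as in Theorem \ref{thC}. Then $\Psi=\psi(f_*)$, where $\psi(s)=-\phi(1/s)$ is increasing and
$$\psi''(1/\alpha)=-\alpha^3\big(\alpha\phi''(\alpha)+2\phi'(\alpha)\big).$$
Thus $(B)$ implies $i)$. Condition $ii)$ holds if $(A)$ does and $f(\alpha,1,\dots,1)\to\infty$. For $f=\sigma_k^{1/k}$ with $1\leq k\leq n$, this limit is infinite and $f_*=(\sigma_n/\sigma_{n-k})^{1/k}$ is concave, see \cite[Section 2]{AMZ}. The sufficiency parts of Theorems \ref{thA} and \ref{thC} follow.

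\begin{rem}
The proof of Theorem \ref{thB} applies without changes to flows preserving $G(Q_0,\dots,Q_n)$, where $G$ is smooth, with nonnegative partial derivatives and nonvanishing gradient. One only has to replace the weight $\sigma_m$ in \eqref{defh} by $\sum_j\partial_jG\,\sigma_j$, and similarly in the definition of $S[u]$. Constraints of this kind, involving two quermassintegrals, were introduced in \cite{AW1}.
\end{rem}

\section{Necessity of the assumptions}\label{Nec}

\subsection*{Loss of convexity}
Condition $(B)$ says that $\phi(1/s)$ is convex in $s$, and $1/s$ is the way in which the curvature varies along a cone. This leads to the following example.

\begin{prop}\label{loss}
Let $1\leq k\leq n-1$ and $\Phi=\phi(\sigma_k^{1/k})$. If $(B)$ fails, there is a strictly convex $\m_0$ whose evolution is smooth on an interval $[0,t_1]$ and has a negative principal curvature at time $t_1$.
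\end{prop}
\begin{proof}
Suppose that $(B)$ fails at $\alpha_0$. Let $\m_*$ be a smooth closed convex hypersurface of revolution which is spherical near its poles and contains an open piece of a round cone. After a dilation, we have $\sigma_k^{1/k}=\alpha_0$ at a point $x_0$ of this piece. At least $n-1$ principal curvatures are positive at each point of $\m_*$. So the curvatures lie in the cone $\{\sigma_1>0,\dots,\sigma_k>0\}$, where $\Phi$ has positive derivatives, and Theorem \ref{ste} provides a solution starting from $\m_*$.

Under \eqref{fl} the second fundamental form $A$ satisfies
$$\partial_tA=\mathrm{Hess}_{\m_t}\Phi-(\Phi-h)A^2.$$
Let $\xi$ be a unit vector at $x_0$ tangent to the generator of the cone, so that $A(\xi,\cdot)=0$. The generator is a geodesic, along which $\sigma_k^{1/k}=c/s$, where $s$ is the distance from the vertex. Hence, at $(x_0,0)$,
$$\partial_tA(\xi,\xi)=\frac{d^2}{ds^2}\phi\Big(\frac cs\Big)=\frac{\alpha_0}{s^2}\big(\alpha_0\phi''(\alpha_0)+2\phi'(\alpha_0)\big)<0.$$
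Thus $A(\xi,\xi)<0$ at some small time $t_1>0$.

If $\mathcal N$ is the gauge function of $\m_*$ with respect to an interior origin, the hypersurfaces $\{\mathcal N(x)^2+\eps|x|^2=1\}$ are strictly convex and tend smoothly to $\m_*$ as $\eps\to0$. By Theorem \ref{ste}, they have the required property for small $\eps$.
\end{proof}

\subsection*{Loss of smoothness}
We now consider bodies with a ridge or a vertex, whose support function is nevertheless smooth. The next lemma gives a condition which must hold along the ridge if the flow is to keep the nearby strictly convex bodies smooth. We argue by barriers, since the equation need not be parabolic at the singular body.

\begin{lem}\label{ridge}
Suppose that $T=\infty$ for every strictly convex initial datum. Let $u_*$ be the smooth support function of a body with nonempty interior. Assume that, for every $z\in\Sn$, the function $\Psi$ has a finite limit $-P(z)$ when its argument tends in $\Gamma_+$ to the eigenvalues of $r[u_*](z)$. Let $\theta$ be arc length on an open arc of a great circle, along which $u_*''+u_*=0$ and $P$ is of class $C^2$. Then on this arc
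$$P''+P\leq\bar P:=\int_{\Sn}P\,dS[u_*].$$
\end{lem}
\begin{proof}
The function $P$ is continuous. Fix $\eta>0$ and write $r_*=r[u_*]$. By compactness, $|\Psi(r)+P(z)|\leq\eta$ whenever the ordered eigenvalues of $r>0$ are within some $\kappa>0$ of those of $r_*(z)$. By monotonicity, for every $r>0$ we then have
\begin{equation}\label{onesided}
\begin{aligned}
r\leq r_*(z)+\kappa g\ &\Longrightarrow\ \Psi(r)\leq-P(z)+\eta,\\
r\geq r_*(z)-\kappa g\ &\Longrightarrow\ \Psi(r)\geq-P(z)-\eta.
\end{aligned}
\end{equation}
Choose a smooth function $b$ with $|b-P|\leq\eta$. Denoting by $\|\cdot\|$ the supremum norm on $\Sn$, take $\tau>0$ so small that $\tau(\|b\|+\|r[b]\|+2\eta)<\kappa/4$. For $0<\eps\leq\kappa/4$, let $u$ be the solution with initial datum $u_*+\eps$, and set
$$I(t)=\int_0^th,\qquad w=u-u_*-\eps-I(t)+tb.$$
Then $w(\cdot,0)=0$, $\partial_tw=\Psi(r[u])+b$, and
$$r[u]=r_*+(\eps+I+w)g-t\,r[b]+\nabla^2w.$$
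By Lemma \ref{rolle}, the function $w+I-tb$ vanishes somewhere at each time, so $|I|\leq\|w\|+t\|b\|$. As long as $t\leq\tau$ and $\|w\|\leq\kappa/4$, we therefore have $r[u]\leq r_*+\kappa g$ at a maximum of $w$, and $r[u]\geq r_*-\kappa g$ at a minimum. By \eqref{onesided}, $\partial_tw\leq2\eta$ at the former and $\partial_tw\geq-2\eta$ at the latter. Since $2\eta\tau<\kappa/4$, it follows that $\|w\|\leq2\eta t$ on all of $[0,\tau]$. In particular,
\begin{equation}\label{expan}
\big|u(\cdot,\tau)-u(\cdot,0)-I(\tau)+\tau P\big|\leq3\eta\tau.
\end{equation}

We integrate \eqref{expan} with respect to the measure given by Lemma \ref{rolle} for $u(\cdot,0)$ and $u(\cdot,\tau)$. This measure tends weakly to $S[u_*]$ as $\tau,\eps\to0$, because both functions tend uniformly to $u_*$. So, if $\tau$ and $\eps$ are small enough, $|I(\tau)-\tau\bar P|\leq4\eta\tau$ and
\begin{equation}\label{expan2}
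\big|u(\cdot,\tau)-u_*-\eps-\tau(\bar P-P)\big|\leq7\eta\tau.
\end{equation}

For a point $\theta$ of the arc and a small $\beta>0$, let
$$Dy:=y(\theta+\beta)+y(\theta-\beta)-2y(\theta)\cos\beta.$$
We have $Du_*=0$, while $Du(\cdot,\tau)\geq0$ by sublinearity. Hence \eqref{expan2} gives
$$0\leq2\eps+\tau D(\bar P-P)+28\eta\tau.$$
We let $\eps\to0$, divide by $\tau$, and let $\eta\to0$, obtaining $D(\bar P-P)\geq0$. Since $\beta^{-2}Dy\to y''+y$ as $\beta\to0$, the lemma follows.
\end{proof}

\begin{prop}\label{blow}
Suppose that $p(s):=\lim_{\alpha\to\infty}\Phi(\alpha,s,\dots,s)$ is finite and of class $C^2$ on $(0,\infty)$. If $T=\infty$ for every strictly convex initial datum, then $\inf\Phi$ is finite and $p(s)=\inf\Phi+cs$ for some constant $c$.
\end{prop}
\begin{proof}
For $n=1$, it is understood that $p$ is the constant $\sup\Phi$. Since $\Psi$ is monotone and $p$ is continuous, $\Psi$ has the limit $-p(s)$ at the point $(0,1/s,\dots,1/s)$.

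We use bodies of revolution. Let $\theta\in[0,\pi]$ be the angle from a pole of $\Sn$. Let $\varrho(\theta)\geq0$ be smooth, constant near $0$ and near $\pi$, with $\int_0^\pi\varrho\cos\theta\,d\theta=0$. A solution of $y''+y=\varrho$ with $y'(0)=0$ also satisfies $y'(\pi)=0$, and it defines a smooth support function on $\Sn$. Its radii are $\varrho(\theta)$ and, with multiplicity $n-1$,
$$\frac{d(\theta)}{\sin\theta},\qquad\text{where }d(\theta)=\int_0^\theta\varrho(\vartheta)\cos\vartheta\,d\vartheta\geq0.$$

Fix $s_0>0$ and $\theta_0\in(0,\pi/2]$. First we choose $\varrho$ symmetric about $\pi/2$, positive near $0$ and zero near $\theta_0$. Then $d$ equals a constant $d_0>0$ near $\theta_0$, and by scaling we can arrange that $\sin\theta_0=s_0d_0$. Call $u_1$ the resulting support function. Let $z_0$ be a point with angle $\theta_0$, and let $U$ be a closed spherical cap centred at $z_0$, so small that the radii of $u_1$ on $U$ are $(0,d_0/\sin\theta,\dots,d_0/\sin\theta)$. Next we repeat the construction with pole $z_0$ and with a function $\varrho$ which vanishes exactly on $U$. We obtain a support function $u_2$ with $r[u_2]=0$ on $U$ and $r[u_2]>0$ outside $U$.

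For every $\Lambda>0$, Lemma \ref{ridge} applies to $u_*=u_1+\Lambda u_2$ and to the meridian of $u_1$ through $z_0$. Let $P_\Lambda$ be the corresponding function. On $U$ we have $P_\Lambda=p(\sin\theta/d_0)$, independently of $\Lambda$. Outside $U$, $P_\Lambda$ decreases to $\inf\Phi$ as $\Lambda\to\infty$. Computing $P_\Lambda''+P_\Lambda$ at $z_0$, we find, for $\Lambda\geq\Lambda_0$,
$$c_0:=p(s_0)-s_0p'(s_0)+s_0^2p''(s_0)\cot^2\theta_0\leq\int_{\Sn}P_{\Lambda_0}\,dS[u_1+\Lambda u_2].$$
As $\Lambda\to\infty$, the measures converge to $S[u_2]$. The mass $\gamma$ of $U$ for this measure is $|U|/|\Sn|$ if $m=n$, and zero otherwise. Letting $\Lambda\to\infty$ and then $\Lambda_0\to\infty$, we obtain
$$c_0\leq\gamma\max_U\,p(\sin\theta/d_0)+(1-\gamma)\inf\Phi.$$
So $\inf\Phi$ is finite and, as $U$ can be arbitrarily small, $c_0\leq\inf\Phi$.

This holds for all $s_0$ and $\theta_0$. Letting $\theta_0\to0$ we see that $p$ is concave, while $\theta_0=\pi/2$ gives $p-sp'\leq\inf\Phi$. A concave function lies below its tangent lines, so we also have $p-sp'\geq p(0^+)\geq\inf\Phi$. Thus $p-sp'\equiv\inf\Phi$, which is the assertion.
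\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thA} and \ref{thC}]
Let $\Phi=\phi(\sigma_k^{1/k})$. If $k\leq n-1$ and $(B)$ fails, convexity can be lost by Proposition \ref{loss}. If $(A)$ fails, then $p\equiv\sup\phi>\inf\Phi$, whatever the value of $k$, and Proposition \ref{blow} gives a solution with $T<\infty$. If in addition $n=1$ or $(B)$ holds, the curvature of this solution is unbounded by Theorem \ref{ge}. This completes the proof of Theorem \ref{thA}.

In the setting of Theorem \ref{thC}, suppose that $f(\alpha,1,\dots,1)$ has a finite limit $f_\infty>0$. Then $p(s)=\phi(f_\infty s)$ is smooth and not affine. By Proposition \ref{blow} some solution has $T<\infty$. Since $i)$ holds, its curvature is unbounded by Theorem \ref{ge}.
\end{proof}

\end{document}
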